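\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\ind}[1]{1_{\{#1\}}}

\begin{document}

\title{A short proof of the limit theorems for a\\
random walk on a supercritical contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Den Hollander and dos Santos showed that a nearest-neighbor random walk driven by
a supercritical contact process on $\Z$ has an asymptotic speed, which lies
strictly between its two local drifts. For walks that are slower than the
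infection they also obtained a functional central limit theorem and a large
deviation principle. We give short proofs of these results, including the
dependence on the infection parameter.

The hard step in the earlier work is to show that the walk often meets infected
sites. We obtain this from a renewal inequality for the generating function of
the number of such meetings, proved by duality and a union bound.
\end{abstract}

\section{Introduction}

\subsection{Background, motivation and outline}

\paragraph{Background.}
The supercritical contact process does not forget its initial configuration at a
uniform rate. It therefore falls outside the cone-mixing theory of random walks
in dynamic random environments (Avena, den Hollander and Redig~\cite{AHR11}).
For a walk whose drift depends on the state of the site it occupies, den
Hollander and dos Santos~\cite{HS} nevertheless proved a strong law of large
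numbers (SLLN) with a non-trivial speed. Under a further condition they added a
functional central limit theorem (FCLT) and a large deviation principle (LDP).

Mountford and Vares~\cite{MV} later proved a central limit theorem in the whole
supercritical regime, using approximate regenerations on a sequence of scales.
Bethuelsen and Heydenreich~\cite{BH} extended the SLLN and the bounds on the
speed to $\Z^d$ and to general jumps. Other proofs that the speed exists are due
to Bethuelsen~\cite{B}, for slow walks, and to Blondel, Hil\'ario and
Teixeira~\cite{BHT}, by renormalization.

\paragraph{Motivation.}
The existence of the speed comes rather easily from subadditivity. The difficulty
is to rule out that the walk avoids the infection. In \cite{HS} this takes a
conditional stochastic domination to the left of random infection paths, the
domination of a product measure by the equilibrium, survival in wedges, and an
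iterated coupling along successive infection fronts. Essentially the same tools
are needed again for the tail of the regeneration time. In \cite{BH} this
argument is extended for $d=1$, and survival in tilted slabs is used for $d\ge2$.
Dos Santos~\cite{S} points out an alternative through multiscale analysis.

We replace these arguments by the following observation. When the walk finds a
site healthy, the backward cluster of that site has died at some earlier time.
This event concerns only the time strip in between, which is independent of what
the walk saw before. The location of the site does depend on the strip, but only
through the number $j$ of infected sites that the walk found there. In a
generating function this number carries a weight $s^j$, so a union bound over all
possible locations costs only a factor $1/(1-s)$.

\paragraph{Outline.}
Sections~\ref{s:model}--\ref{s:disc} contain the model, the theorems and a
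comparison with earlier proofs. Section~\ref{s:con} sets up the construction and
Section~\ref{s:lln} proves the SLLN. The observation above is made precise in
Section~\ref{s:ren}. It is applied to the speed in Section~\ref{s:speed} and to
regeneration times in Section~\ref{s:reg}.

\subsection{Model}\label{s:model}

Let $\xi=(\xi_t)_{t\ge0}$ be the contact process on $\{0,1\}^\Z$. An infected
site (state $1$) becomes healthy (state $0$) at rate $1$ and infects each
neighbor at rate $\lambda$. Write $\one$ for the fully infected configuration,
$\lambda_c$ for the critical value, $\nu_\lambda$ for the upper invariant measure
and $\rho_\lambda$ for its density. Then $\rho_\lambda>0$ for $\lambda>\lambda_c$,
and $\rho_\lambda\uparrow1$ as $\lambda\to\infty$ (Liggett~\cite{L}, Chapter VI).

Given $\xi$, the walk $W=(W_t)_{t\ge0}$ starts at $0$. While on a site in state
$i$, it steps right at rate $\alpha_i>0$ and left at rate $\beta_i>0$. As in
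\cite{HS}, we assume throughout that
\begin{equation}\label{rates}
\alpha_0+\beta_0=\alpha_1+\beta_1=:\gamma,\qquad
v_0:=\alpha_0-\beta_0<v_1:=\alpha_1-\beta_1 .
\end{equation}
We write $\P_\mu$ for the joint law when $\xi_0$ has law $\mu$, and $\P_\one$
when $\xi_0=\one$. A measure is \emph{non-trivial} if it is not concentrated on
the fully healthy configuration.

\subsection{Theorems}

The following are the two theorems of \cite{HS}.

\begin{theorem}\label{T1}
(a) For each $\lambda>\lambda_c$ there is a $v(\lambda)\in[v_0,v_1]$ such that
\begin{equation}\label{lln}
\lim_{t\to\infty}W_t/t=v(\lambda)\qquad\P_\mu\text{-a.s.\ and in }L^p,\ 1\le p<\infty,
\end{equation}
whenever $\mu$ stochastically dominates a non-trivial shift-invariant ergodic
measure. This includes $\mu=\nu_\lambda$.\\
(b) On $(\lambda_c,\infty)$ the function $v$ is non-decreasing and
right-continuous, and $v_0<v(\lambda)<v_1$. Moreover, $v(\lambda)\to v_1$ as
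$\lambda\to\infty$.
\end{theorem}

Let $\iota(\lambda)$ be the asymptotic speed of the right edge of a surviving
infection. It is positive and non-decreasing on $(\lambda_c,\infty)$. Put
$\lambda_W:=\inf\{\lambda>\lambda_c\colon\iota(\lambda)>|v_0|\vee|v_1|\}$.

\begin{theorem}\label{T2}
(a) For each $\lambda>\lambda_W$ there is a $\sigma(\lambda)\in(0,\infty)$ such
that, under $\P_{\nu_\lambda}$, the process
$\big((W_{nt}-v(\lambda)nt)/(\sigma(\lambda)\sqrt n)\big)_{t\ge0}$ converges
weakly in path space to standard Brownian motion as $n\to\infty$.\\
(b) Both $v$ and $\sigma$ are continuous on $(\lambda_W,\infty)$.\\
(c) For each $\lambda>\lambda_W$, the laws of $W_t/t$ under $\P_{\nu_\lambda}$
satisfy the LDP on $\R$. The rate function is finite and convex, and $v(\lambda)$
is its only zero.
\end{theorem}

\subsection{Discussion}\label{s:disc}

{\bf 1.}
The new ingredient is Proposition~\ref{key}. It gives the lower bounds on the
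speed, and it reduces the tail estimate for the regeneration time to a counting
argument. In this way it replaces Sections 4 and 5.2 and most of Section 6.3 of
\cite{HS} (numbered as on arXiv). We never need the law of the environment seen
from the walk. A smaller simplification is that the coupling of walks in Section
3.2 of \cite{HS} becomes a pathwise comparison.

\medskip\noindent{\bf 2.}
The closest precedent we know for Proposition~\ref{key} is Lemma 2.11 of Birkner,
\v{C}ern\'y and Depperschmidt~\cite{BCD}. For highly supercritical oriented
percolation, they bound the probability that given points at distinct times are
all vacant, by cutting time where backward clusters die. Here the points are
chosen by the walk in response to the environment, and every $\lambda>\lambda_c$
is allowed.

\medskip\noindent{\bf 3.}
Several other ideas are borrowed, although we prove what we use. From \cite{HS} we
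keep subadditivity and its use for right-continuity, the good sites of
Section~\ref{s:other}, and regeneration inside a single cluster, which is in the
tradition of Kuczek~\cite{K}. Encoding the walk by the number of infected sites
it has found follows \cite{BH}, where Holmes and Salisbury are credited for the
static case. The derivation of a rate function from positive correlations follows
Avena, den Hollander and Redig~\cite{AHR10}.

\medskip\noindent{\bf 4.}
No result on random walks in random environments is used. The only quantitative
input on the contact process is the classical edge estimate \eqref{edge}, on
which \cite{HS} relies as well. Unlike \cite{MV}, we do not go below $\lambda_W$
in the central limit theorem.

\section{Construction}\label{s:con}

Section~\ref{s:cp} recalls standard facts about the contact process, and
Section~\ref{s:rw} builds the walk. The constants $c,C\in(0,\infty)$ may change
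from line to line.

\subsection{Contact process}\label{s:cp}

We use the graphical representation on $\Z\times\R$. Its \emph{marks} are
independent Poisson processes of crosses, at rate $1$ on each site, and of arrows,
at rate $\lambda$ from each site to each neighbor. Write $(x,t)\to(y,t')$ if a
path leads from $(x,t)$ to $(y,t')$ that moves forward in time and along arrows
and avoids the crosses. Let $C_t(x):=\{y\colon(x,0)\to(y,t)\}$ be the
\emph{cluster} of $x$. Its \emph{hull} $H_t(x)$ is the smallest real interval
containing it, and is empty if $C_t(x)$ is. The process $\xi^\eta$ started from
$\eta$ has infected set $\bigcup_{x\colon\eta(x)=1}C_t(x)$. It is non-decreasing
in $\eta$ and in the arrows, and non-increasing in the crosses. Put
$\tau:=\inf\{t\colon C_t(0)=\emptyset\}$.

\paragraph{Crossing.}
A path from time $0$ to $(y,t)$ with $y\in H_t(x)$ has to meet a path from
$(x,0)$ to an endpoint of $H_t(x)$. Hence
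\begin{equation}\label{cross}
\eta(x)=1,\ y\in H_t(x)\quad\Longrightarrow\quad
\xi^\eta_t(y)=\xi^\one_t(y)=\ind{y\in C_t(x)}.
\end{equation}

\paragraph{Duality.}
The backward cluster of $(x,t)$ dies at time
\[
h(x,t):=\inf\{t'\le t\colon(y,t')\to(x,t)\text{ for some }y\}\in[-\infty,t].
\]
By time reversal, $t-h(x,t)$ has the law of $\tau$. The event
$\{t'<h(x,t)\le t''\}$ depends only on the marks after time $t'$. The contact
process in equilibrium $\nu_\lambda$ can be realized as
\begin{equation}\label{dual}
\xi_t(x)=\ind{h(x,t)=-\infty},
\end{equation}
and in particular $\P(\tau=\infty)=\rho_\lambda$.

\paragraph{Locality.}
Couple all values of $\lambda$ by giving the arrows labels in $(0,\infty)$, with
Lebesgue intensity, and using those with label at most $\lambda$. Fix $\lambda$
and $t$. Almost surely there are edges arbitrarily far out on both sides that
carry no arrow of label at most $\lambda+1$ during $[0,t]$. Between two such
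edges there are finitely many such arrows, and none has label $\lambda$. So the
paths during $[0,t]$ that meet a given finite set of sites are a.s.\ the same for
all parameters close enough to $\lambda$.

\paragraph{Growth.}
Let $r_t:=\sup\bigcup_{x\le0}C_t(x)$ and $l_t:=\inf\bigcup_{x\ge0}C_t(x)$. Then
$\tau=\inf\{t\colon l_t>r_t\}$, and $H_t(0)=[l_t,r_t]$ for $t<\tau$ (\cite{L},
Theorem VI.2.2). For $\lambda>\lambda_c$ and $u<\iota(\lambda)$,
\begin{equation}\label{edge}
\P(r_t\le ut)\le Ce^{-ct}
\end{equation}
(Durrett and Griffeath~\cite{DG}; see \cite{L}, Corollary VI.3.22). We use this
in the following form, where
\[
G_t(x):=\big\{H_{t'}(x)\supset[x-ut',x+ut']\text{ for all }t'\ge t\big\}.
\]

\begin{lemma}\label{growth}
Let $\lambda_0>\lambda_c$ and $0<u<\iota(\lambda_0)$. Then
$\P(\{\tau>t\}\setminus G_t(0))\le Ce^{-ct}$, uniformly in $\lambda\ge\lambda_0$.
In particular, $\E[e^{a\tau};\tau<\infty]<\infty$ for small $a>0$, and
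$\P(G_t(0))\ge\rho_{\lambda_0}/2$ for large $t$.
\end{lemma}

\begin{proof}
If $\tau>t$, and $l_{t'}<-ut'$ and $r_{t'}>ut'$ for all $t'\ge t$, then
$\tau=\infty$ and $G_t(0)$ occurs. By symmetry and monotonicity it therefore
suffices to show that, at $\lambda_0$, the probability that $r_{t'}\le ut'$ for
some $t'\in[n,n+1]$ is exponentially small in $n$. After the first such $t'$,
with probability $e^{-\lambda_0}$ no arrow leads from $r_{t'}$ to $r_{t'}+1$ for
one unit of time. So the probability in question is at most
$e^{\lambda_0}\P(r_{n+1}\le u(n+1))$, and \eqref{edge} applies.
\end{proof}

\subsection{Random walk}\label{s:rw}

Put $\delta:=\alpha_1-\alpha_0=\beta_0-\beta_1=(v_1-v_0)/2$. Take independent
Poisson \emph{clocks} $N^+,N^-,N$ of rates $\alpha_0,\beta_1,\delta$, independent
of $\xi_0$ and of the marks. Their sum $\Pi$ has rate $\gamma$. The walk steps
right when $N^+$ rings and left when $N^-$ rings. At the rings $J_1<J_2<\cdots$ of
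$N$ it makes a \emph{query}: it steps right if its site $x_n:=W_{J_n-}$ is
infected, which we call a \emph{hit}, and left otherwise. This gives the required
jump rates. Set $J_0:=0$.

Let $M_n$ be the number of hits among the first $n$ queries, and let
$X:=N^+-N^--N$. Then
\begin{equation}\label{rep}
W_t=X_t+2M_{N_t},\qquad x_n=X_{J_n-}+2M_{n-1}.
\end{equation}
In particular $X\le W\le X+2N$. The two bounds depend only on the clocks, and are
homogeneous random walks with drifts $v_0$ and $v_1$.

\begin{lemma}\label{order}
Let two walks, possibly in different environments, use the same clocks and start
at even distance. The first can pass from weakly left to strictly right of the
second only at a query where both are on the same site and only the first has a
hit. In particular, $W_t$ and $M_n$ are non-decreasing in the environment.
\end{lemma}

\begin{proof}
The difference of the positions changes only at a query with different outcomes,
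and then by $2$.
\end{proof}

Let $\cG_k$ be generated by $\xi_0$ and by the marks and clocks in $(0,J_k]$. Let
$\omega^k$ consist of the marks and clocks after time $J_k$, translated so that
$(W_{J_k},J_k)$ becomes the origin. By the strong Markov property and translation
invariance,
\begin{equation}\label{fresh}
\omega^k\text{ is independent of }\cG_k\text{ and has the law of }\omega^0.
\end{equation}
The increments of $W$ after $J_k$ form the walk built from $\omega^k$ and the
initial configuration $\xi_{J_k}(W_{J_k}+\cdot)$.

\section{The strong law of large numbers}\label{s:lln}

We prove Theorem~\ref{T1}(a), first for $\P_\one$ and then for general $\mu$, with
\begin{equation}\label{speed}
v(\lambda):=v_0+(v_1-v_0)\,m(\lambda),\qquad
m(\lambda):=\inf_{n\ge1}\frac{\E_\one[M_n]}{n}\in[0,1].
\end{equation}
Since $|W_t|\le\Pi_t$, the family $(W_t/t)_{t\ge1}$ is bounded in every $L^p$.
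Hence only the almost sure convergence needs proof.

\subsection{The full configuration: subadditivity}\label{s:full}

Work under $\P_\one$. For $k\le n$, let $M_{k,n}$ be the number of hits among the
first $n-k$ queries of the walk built from $\omega^k$ and the initial
configuration $\one$. Then $0\le M_{0,n}=M_n\le n$, and Lemma~\ref{order} gives
$M_{0,n}\le M_{0,k}+M_{k,n}$. By \eqref{fresh}, the law of $(M_{k,k+n})_{n\ge0}$
does not depend on $k$. Since $M_{k,n}$ is $\cG_n$-measurable, \eqref{fresh} also
shows that $(M_{ik,(i+1)k})_{i\ge0}$ is i.i.d.\ for each $k$. Under these
conditions the subadditive ergodic theorem (\cite{L}, Theorem VI.2.6) gives
$M_n/n\to m(\lambda)$ a.s. By \eqref{rep},
$W_t/t\to v_0+2\delta m(\lambda)=v(\lambda)$ a.s.

\subsection{Other initial measures: comparison}\label{s:other}

By Lemma~\ref{order} and Section~\ref{s:full}, we may assume that $\mu$ itself is
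non-trivial, shift-invariant and ergodic. Draw $\eta$ from $\mu$, and let $W$ be
the walk in $\xi^\eta$. By Lemma~\ref{growth} we can fix $u,t_0>0$ with
$\P(G_{t_0}(0))>0$. Call $x$ \emph{good} if $\eta(x)=1$ and $G_{t_0}(x)$ occurs.

The marks are i.i.d.\ in space and independent of $\eta$, so the two are jointly
ergodic under space shifts. The good sites therefore have a positive density on
both half-lines, and the distance from $y$ to the nearest good site is $o(|y|)$
a.s. Since $|x_n|\le\Pi_{J_n}=O(J_n)$, for large $n$ there is a good site within
distance $uJ_n$ of $x_n$. By \eqref{cross}, there is a.s.\ an $n_0$ such that
\begin{equation}\label{agree}
\xi^\eta_{J_n}(x_n)=\xi^\one_{J_n}(x_n)\qquad\text{for all }n>n_0.
\end{equation}

Let $W^{(j)}$ be the walk in $\xi^\one$ that starts at $-2j$ and uses the same
clocks. By translation invariance and Section~\ref{s:full}, a.s.\ all these walks
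have speed $v(\lambda)$. Up to time $J_{n_0}$ we have $W^{(n_0)}\le X\le W$. By
\eqref{agree} and Lemma~\ref{order}, $W^{(n_0)}$ cannot pass $W$ later. Thus
$W^{(n_0)}\le W\le W^{(0)}$ at all times, which proves \eqref{lln}.\qed

\section{A renewal inequality}\label{s:ren}

The next proposition shows that a small proportion of hits is exponentially
unlikely.

\begin{proposition}\label{key}
Let $\lambda>\lambda_c$. There exist $0<s<q<1$ such that
\begin{equation}\label{cond}
\E\big[e^{\delta(1/q-1)\tau};\tau<\infty\big]\le(q-s)(1-s).
\end{equation}
For any such pair and all $n\ge0$,
\begin{equation}\label{gen}
\E_\one[s^{M_n}]\le\E_{\nu_\lambda}[s^{M_n}]\le q^n .
\end{equation}
\end{proposition}

\begin{proof}
As $s\downarrow0$ and $q\uparrow1$, the right side of \eqref{cond} tends to $1$,
while the left side tends to $1-\rho_\lambda$ by Lemma~\ref{growth}. So a pair
exists. The first inequality in \eqref{gen} follows from Lemma~\ref{order}.

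For the second, realize $\xi$ by \eqref{dual}. Put $f_n:=\E_{\nu_\lambda}[s^{M_n}]$,
and $f_n:=1$ for $n<0$. Fix $n\ge1$, and split $(-\infty,J_n]$ into
$\Delta_0:=(-\infty,J_1]$ and $\Delta_k:=(J_k,J_{k+1}]$, $1\le k<n$. If query $n$
is not a hit, then $h(x_n,J_n)\in\Delta_k$ for some $k<n$. With
$j:=M_n-M_k=M_{n-1}-M_k$, formula \eqref{rep} then shows that $x_n$ equals
\[
z_{k,j}:=X_{J_n-}+2M_k+2j .
\]
Summing over all possible $k$ and $j$, we obtain the pathwise bound
\begin{equation}\label{union}
s^{M_n}\le s\cdot s^{M_{n-1}}
+\sum_{k=0}^{n-1}\sum_{j\ge0}s^j\,s^{M_k}\,\ind{h(z_{k,j},J_n)\in\Delta_k}.
\end{equation}

Fix $k$ and $j$. Condition on all the clocks and, if $k\ge1$, on the marks up to
time $J_k$. This determines $M_k$ and $z_{k,j}$. For $k\ge1$ and a given site $z$,
the event $\{h(z,J_n)\in\Delta_k\}$ depends only on the marks after $J_k$. So in
both cases the indicator in \eqref{union} has conditional expectation
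\[
p_k:=\P(J_n-\tau\in\Delta_k\mid N),
\]
where $\tau$ is independent of the clocks. Now $p_k$ is a function of the gaps
$J_{k+1}-J_k,\dots,J_n-J_{n-1}$, and hence is independent of $M_k$. Reading these
gaps in reverse order gives
\[
\E[p_k]=\P(\tau<\infty,\,N_\tau=n-1-k)\quad(k\ge1),\qquad
\E[p_0]=\P(\tau<\infty,\,N_\tau\ge n-1).
\]
Taking expectations in \eqref{union}, we arrive at the renewal inequality
\begin{equation}\label{renewal}
f_n\le sf_{n-1}+\frac1{1-s}\,\E\big[f_{n-1-N_\tau};\tau<\infty\big].
\end{equation}
The bound $f_k\le q^k$ holds for $k\le0$. If it holds for all $k<n$, then
\[
f_n\le q^{n-1}\Big(s+\frac1{1-s}\,\E\big[q^{-N_\tau};\tau<\infty\big]\Big)\le q^n,
\]
because the last expectation equals the left side of \eqref{cond}.
\end{proof}

\section{Properties of the speed}\label{s:speed}

We now prove Theorem~\ref{T1}(b). By \eqref{speed}, each claim is a statement
about $m(\lambda)$.

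\subsection{Monotonicity, right-continuity and $v(\lambda)<v_1$}

The function $\lambda\mapsto\E_\one[M_n]$ is non-decreasing by Lemma~\ref{order},
and continuous by locality and bounded convergence. An infimum of such functions
is non-decreasing and upper semicontinuous, hence right-continuous. Moreover
$m(\lambda)\le\E_\one[M_1]<1$, since every site is healthy with positive
probability at every positive time, and $(x_1,J_1)$ is independent of $\xi$.

\subsection{Proof of $v(\lambda)>v_0$ and of $v(\lambda)\to v_1$}

Jensen's inequality and \eqref{gen} give $s^{\E_\one[M_n]}\le q^n$, and so
\begin{equation}\label{lower}
m(\lambda)\ge\frac{\log q}{\log s}>0 .
\end{equation}

For the limit, take $s=\frac12$ and $q\in(\frac12,1)$, and choose
$\lambda_0>\lambda_c$ with $1-\rho_{\lambda_0}<(q-s)(1-s)$. Let
$\lambda=b\lambda_0$ with $b\ge1$, and start from $\one$. Add crosses so that
their rate becomes $b$, which can only decrease $M_n$. Then stretch time by the
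factor $b$, which does not change $M_n$. The result is our model with infection
parameter $\lambda_0$ and with all clock rates divided by $b$. For this model
$\delta$ is replaced by $\delta/b$, so the left side of \eqref{cond} tends to
$1-\rho_{\lambda_0}$ as $b\to\infty$. Hence \eqref{lower} holds with these $s$
and $q$ for all large $\lambda$. Letting $q\downarrow\frac12$ gives
$m(\lambda)\to1$. This completes the proof of Theorem~\ref{T1}.\qed

\section{Regeneration, functional CLT and LDP}\label{s:reg}

Section~\ref{s:times} constructs regeneration times, and
Sections~\ref{s:clt}--\ref{s:ldp} deduce Theorem~\ref{T2}. Fix
$\lambda_0>\lambda_W$ and $u$ with $|v_0|\vee|v_1|<u<\iota(\lambda_0)$. In
Sections~\ref{s:times}--\ref{s:clt} the constants $c,C$ are uniform in
$\lambda\ge\lambda_0$.

\subsection{Regeneration times}\label{s:times}

Just after a hit, the site to the left of the walk is infected. We therefore
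consider an initial configuration with $\xi_0(-1)=1$ and define the \emph{failure
index}
\[
F:=\inf\{n\ge1\colon x_n\notin H_{J_n}(-1)\}.
\]
By \eqref{cross} and induction over the queries, $F$ and the walk before query $F$
are the same for all such initial configurations. Thus $F=F(\omega^0)$, and we put
$F^k:=F(\omega^k)$. If query $k$ is a hit, then $k+F^k$ is the first later query
made outside the hull of the cluster of $(x_k,J_k)$.

A \emph{regeneration} is a hit $k$ with $F^k=\infty$. Let $K$ be the first
regeneration, $T:=J_K$, and $\Q:=\P_\one(\,\cdot\mid F=\infty)$.

\begin{lemma}\label{trial}
$\P(F=\infty)\ge c$ and $\P(n<F<\infty)\le Ce^{-cn}$.
\end{lemma}

\begin{proof}
Let $E_t$ be the event that $|X_{t'}|\vee|X_{t'}+2N_{t'}|\le ut'-1$ for all
$t'\ge t$. It depends only on the clocks, and $\P(E_t^c)\le Ce^{-ct}$ by the
exponential maximal inequality for random walks. On $E_t\cap G_t(-1)$ there is no
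failure after time $t$.

By the strong law for $X$ and $X+2N$, for a large fixed $t$ the event
$E_t\cap\{\Pi_t=0\}$ has positive probability. It is independent of $G_t(-1)$, and
together they force $F=\infty$. With Lemma~\ref{growth} this gives the first claim.

Next take $t=n/(2\delta)$, so that $E_t\cap\{J_n>t\}$ has probability at least
$1-Ce^{-cn}$. On this event, $F\le n$ if $C_t(-1)=\emptyset$, while $F<n$ or
$F=\infty$ if $G_t(-1)$ occurs. Lemma~\ref{growth} bounds the probability of the
remaining case.
\end{proof}

\begin{proposition}\label{tail}
Under $\P_{\nu_\lambda}$ and under $\Q$, each of $K$, $T$ and $\Pi_T$ exceeds $n$
with probability at most $Ce^{-cn}$.
\end{proposition}

\begin{proof}
Since $\Q\le C\,\P_\one$, it suffices to treat $\P=\P_{\nu_\lambda}$ and
$\P=\P_\one$. Choose $s,q$ as in Proposition~\ref{key} for $\lambda_0$. By
monotonicity, \eqref{gen} holds for all $\lambda\ge\lambda_0$. In particular there
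are infinitely many hits a.s.

Let $k_1$ be the first hit. As long as $F^{k_i}<\infty$, let $k_{i+1}$ be the
first hit with index at least $k_i+F^{k_i}$. The $k_i$ are stopping times for
$(\cG_k)$, and the earlier failures are known at $k_i$. By \eqref{fresh}, the
$F^{k_i}$ are therefore independent copies of $F$, stopped at the first infinite
one. Let $D$ be the sum of the finite ones. By Lemma~\ref{trial}, there is an
$a>0$ with $\E[e^{aF};F<\infty]\le1-c$, and so
\[
\E[e^{aD}]\le\sum_{i\ge0}\E[e^{aF};F<\infty]^i\le C .
\]
The last $k_i$ is a regeneration, and every hit before it lies in one of the
finite intervals $[k_i,k_i+F^{k_i})$. Hence $K>n$ implies $M_n\le D$, and
\[
\P(K>n)\le\P(M_n\le\varepsilon n)+\P(D>\varepsilon n)
\le(qs^{-\varepsilon})^n+Ce^{-a\varepsilon n}.
\]
Take $\varepsilon>0$ with $qs^{-\varepsilon}<1$. The other two claims follow from
Poisson tail bounds: $T>t$ implies $K>\delta t/2$ or $N_t\le\delta t/2$, and
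$\Pi_T>2\gamma t$ implies $T>t$ or $\Pi_t>2\gamma t$.
\end{proof}

\begin{proposition}\label{iid}
Under $\P_{\nu_\lambda}$ there are infinitely many regenerations a.s. If
$T_1<T_2<\cdots$ are their times, then the pieces
$(W_{T_i+t}-W_{T_i})_{0\le t\le T_{i+1}-T_i}$, $i\ge1$, are i.i.d., with the law
of $(W_t)_{0\le t\le T}$ under $\Q$.
\end{proposition}

\begin{proof}
Let $k$ be a regeneration and let $j<k$ be a hit with $F^j>k-j$. At time $J_k$
the site $x_k$ is infected and lies in the hull of the cluster of $(x_j,J_j)$. By
\eqref{cross} it belongs to this cluster, which therefore contains the cluster of
$(x_k,J_k)$. Hence $F^j=\infty$. If $\xi_0(-1)=1$, the same reasoning applies to
$j=0$ and the cluster of $(-1,0)$. With
\[
A_k:=\{k\text{ is a hit, and }F^j\le k-j\text{ for all hits }j<k\}\in\cG_k,
\]
it follows that
\begin{equation}\label{factor}
\begin{aligned}
\{K=k\}&=A_k\cap\{F^k=\infty\},\\
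\{K=k,\,F=\infty\}&=A_k\cap\{F>k\}\cap\{F^k=\infty\}\qquad\text{if }\xi_0=\one.
\end{aligned}
\end{equation}
By \eqref{fresh}, under both $\P_{\nu_\lambda}$ and $\Q$, the variable $\omega^K$
is independent of $(T,(W_t)_{t\le T})$ and has the law of $\omega^0$ under $\Q$.
Since $F^K=\infty$, the increments, hits and regenerations after $T$ are those of
the walk built from $\omega^K$ and $\one$. The claim follows by iteration.
\end{proof}

\subsection{Functional CLT and continuity}\label{s:clt}

Theorem~\ref{T1}(a), applied along the times $T_i$, identifies $v=v(\lambda)$ as
the first ratio below. We define $\sigma=\sigma(\lambda)\ge0$ by the second:
\begin{equation}\label{vs}
v=\frac{\E_\Q[W_T]}{\E_\Q[T]},\qquad
\sigma^2:=\frac{\E_\Q[(W_T-vT)^2]}{\E_\Q[T]}<\infty .
\end{equation}
By \eqref{factor} and \eqref{fresh}, for every polynomial $g$,
\begin{equation}\label{series}
\E_\Q[g(T,W_T)]=\sum_{k\ge1}\E_\one\big[g(J_k,W_{J_k});\,A_k,\,F>k\big].
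\end{equation}

\begin{proof}[Proof of Theorem~\ref{T2}(a)]
With positive probability the first ring of $\Pi$ is a query and
$0\in C_{J_1}(-1)$. Then $A_1\cap\{F>1\}$ occurs and $W_{J_1}-vJ_1=1-vJ_1$, which
is a.s.\ non-zero. So $\sigma>0$ by \eqref{series}.

The sequence $(W_{T_i}-vT_i)_{i\ge1}$ has centered i.i.d.\ increments of variance
$\sigma^2\E_\Q[T]$, and $T_i/i\to\E_\Q[T]$ a.s. By Proposition~\ref{tail}, the
largest oscillation of $W_t-vt$ over $[0,T_1]$ and the first $n$ pieces is
$O(\log n)$ a.s. Donsker's theorem and a time change now give the FCLT.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(b)]
Each term of \eqref{series} is continuous in $\lambda$, by locality and dominated
convergence (recall that $|W_{J_k}|\le\Pi_{J_k}$). The $k$-th term equals
$\E_\Q[g(T,W_T);K=k]$. By the Cauchy--Schwarz inequality and
Proposition~\ref{tail}, its absolute value is at most $Ce^{-ck}$. The series thus
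converges uniformly on $[\lambda_0,\infty)$, and \eqref{vs} shows that $v$ and
$\sigma$ are continuous there. Finally, $\lambda_0>\lambda_W$ was arbitrary.
\end{proof}

\subsection{Large deviations}\label{s:ldp}

\begin{proof}[Proof of Theorem~\ref{T2}(c)]
Let $0<\varepsilon<\frac12$ and $n=\lfloor(1-\varepsilon)t/\E_\Q[T]\rfloor$. By
Propositions~\ref{tail}--\ref{iid} and Chernoff's bound, outside an event whose
probability is exponentially small in $t$ we have
\[
(1-2\varepsilon)t\le T_n\le t,\qquad|W_{T_n}-vT_n|\le\varepsilon t,\qquad
\Pi_t-\Pi_{(1-2\varepsilon)t}\le3\gamma\varepsilon t .
\]
These inequalities imply $|W_t-vt|\le(1+5\gamma)\varepsilon t$. Consequently,
\begin{equation}\label{conc}
\limsup_{t\to\infty}\frac1t\log\P_{\nu_\lambda}(|W_t-vt|>\varepsilon t)<0
\qquad\text{for all }\varepsilon>0 .
\end{equation}

Put $p(t,x):=\P_{\nu_\lambda}(W_t\ge x)$, and realize $\xi$ by \eqref{dual}. Two
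walks in the same environment keep their order if they move independently until
they meet and together afterwards. So for integers $x,x'$,
\[
\P(W_{t+t'}\ge x+x'\mid\xi)\ge
\P(W_t\ge x\mid\xi)\;\P(W_{t+t'}\ge x+x'\mid\xi,\,W_t=x).
\]
By Lemma~\ref{order}, both factors are non-decreasing in the arrows and
non-increasing in the crosses. Two bounded functions of this kind are
non-negatively correlated, by the Harris--FKG inequality for Poisson processes
(Last and Penrose~\cite{LP}, Theorem 20.4). Space-time stationarity then gives
\begin{equation}\label{super}
p(t+t',x+x')\ge p(t,x)\,p(t',x'),
\end{equation}
and rounding up extends this to real $x,x'$.

For $\theta\in\R$, the function $p(t,\theta t)\ge\P(X_t\ge\theta t)$ is bounded
away from zero for $t$ in compact subsets of $(0,\infty)$. By Fekete's lemma,
\[
I_+(\theta):=-\lim_{t\to\infty}\frac1t\log p(t,\theta t)
\]
exists and is finite. By \eqref{super} the function $I_+$ is convex, hence
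continuous. It vanishes on $(-\infty,v]$ by the SLLN and is positive on
$(v,\infty)$ by \eqref{conc}. By convexity it is strictly increasing on
$[v,\infty)$. The same argument for the events $\{W_t\le\theta t\}$, with $X+2N$
in place of $X$, gives a finite convex function $I_-$ that vanishes on
$[v,\infty)$ and is strictly decreasing on $(-\infty,v]$.

The function $I:=I_++I_-$ is finite and convex, and $v$ is its only zero. A closed
set that does not contain $v$ is covered by at most two half-lines that start in
the set and point away from $v$. This gives the large deviation upper bound. For
$\theta>v$ and $\varepsilon>0$, strict monotonicity gives
\[
\P_{\nu_\lambda}(\theta\le W_t/t<\theta+\varepsilon)
=p(t,\theta t)-p(t,(\theta+\varepsilon)t)=e^{-tI(\theta)+o(t)} .
\]
The case $\theta<v$ is symmetric, and the SLLN covers $\theta=v$. This gives the
lower bound for open sets.
\end{proof}

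\end{document}
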